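\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Invariant means and projections from the bidual]
{A short proof that invariant means on Abelian groups
detect complementability in the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goucher and Kania proved that a Banach space $X$ is $\lambda$-complemented in
$X^{**}$ exactly when there is an $X$-valued invariant mean of norm at most
$\lambda$ on the free Abelian group of rank $|X^{**}|$ or, equivalently, on the
additive group of $X^{**}$. We give a short, self-contained proof. An element of
either group may be viewed as a finitely supported function on $X^{**}$, and the
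projection is the mean of algebraic projections that behave well on the supports.
The proof needs no auxiliary semigroup and no transfinite recursion, and one
application of the Hahn--Banach theorem takes the place of the principle of local
reflexivity.
\end{abstract}
\maketitle

\section{Introduction and the main result}

Let $X$ be a Banach space over $\mathbb K\in\{\mathbb R,\mathbb C\}$, regarded as
a subspace of its bidual $X^{**}$. Whether $X$ is the range of a bounded
projection on $X^{**}$ is closely tied to whether bounded $X$-valued functions
can be averaged in a translation-invariant way.

For a semigroup $S$, write $\ell_\infty(S,X)$ for the space of bounded functions
$S\to X$ with the supremum norm. Given $\lambda\geqslant 1$, an
\emph{$X$-valued invariant $\lambda$-mean} on $S$ is a linear map
$M\colon\ell_\infty(S,X)\to X$ with $\|M\|\leqslant\lambda$ that sends each
constant function to its value and satisfies
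\[
 M\big(f(s\,\cdot\,)\big)=Mf=M\big(f(\,\cdot\,s)\big)
 \qquad (s\in S,\ f\in\ell_\infty(S,X)).
\]
One calls $S$ \emph{amenable} if it carries a $\mathbb K$-valued invariant
$1$-mean. It is classical that every Abelian group is amenable.

The passage from a projection to a mean goes back to Pe{\l}czy\'nski
\cite{pelczynski}. If $m$ is a $\mathbb K$-valued invariant $1$-mean on $S$, then
each $f\in\ell_\infty(S,X)$ determines the element
$\varphi\mapsto m(\varphi\circ f)$ of $X^{**}$. This element depends linearly on
$f$, has norm at most $\|f\|$, is unchanged when $f$ is translated, and equals
$x$ when $f$ is constantly $x$. Applying to it a projection $X^{**}\to X$ of norm
at most $\lambda$ therefore defines an $X$-valued invariant $\lambda$-mean on $S$.

A converse was found by Bustos Domecq \cite{bustos}; a corrected proof appears in
Kania's note \cite{kania}. There, the operators supplied by the principle of
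local reflexivity \cite{LR} are averaged over an idempotent semigroup built from
the finite-dimensional subspaces of $X^{**}$. Castillo asked whether Abelian
groups would serve as well, and Goucher and Kania \cite[Theorem~A]{GK} showed
that they do. Our purpose is to give a simpler proof of their theorem.

\begin{thmA}
For every Banach space $X$ and every $\lambda\geqslant 1$, these four conditions
are equivalent:
\begin{enumerate}
\item[(i)] there is a projection of $X^{**}$ onto $X$ of norm at most $\lambda$;
\item[(ii)] every amenable semigroup carries an $X$-valued invariant
$\lambda$-mean;
\item[(iii)] the free Abelian group of rank $|X^{**}|$ carries an $X$-valued
invariant $\lambda$-mean;
\item[(iv)] the group $(X^{**},+)$ carries an $X$-valued invariant
$\lambda$-mean.
\end{enumerate}
\end{thmA}

We have just seen that (i) implies (ii), and (ii) implies (iii) and (iv) because
Abelian groups are amenable. In Section~\ref{sec:proof} one argument derives (i)
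from either (iii) or (iv).

The proof in \cite{GK} first makes the finite-dimensional subspaces of $X^{**}$
into a free commutative monoid by transfinite recursion \cite[Theorem~B]{GK}. It
then transfers the mean from the free Abelian group to that monoid and applies
local reflexivity. A further transfer, to a subgroup, deals with (iv). We need
neither the monoid nor the transfers, because we work on the given group
throughout. Its elements are finitely supported functions on $X^{**}$, and an
invariant mean ignores those whose support omits a prescribed point. So the
supports themselves can play the part of the finite-dimensional subspaces.
Moreover, norms then have to be controlled at only finitely many vectors at a
time, and for this the separation theorem is enough.

Several ideas are borrowed. Averaging locally good maps, set equal to zero
elsewhere, is the scheme of \cite{bustos,kania}. The disjoint translates in
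Lemma~\ref{support} are a standard device, used in \cite[Lemma~2.1]{GK} as a step
in the transfer to the monoid. Lemma~\ref{projection} is a weak form of local
reflexivity, and separation of convex sets is a classical route to that principle
(see \cite{LR,stegall}). Both lemmas are proved here in full.

After \cite{GK}, {\L}ukasik \cite{lukasik}, also relying on local reflexivity,
extended the characterisation to torsion-free commutative cancellative semigroups
whose torsion-free rank is the density of $X^{**}$. We have not compared his
proof with ours in detail, and we claim no priority over it for the use of
coordinates relative to an independent set. Our argument gives his extension in
one additional paragraph (Section~\ref{sec:rank}).

\section{Auxiliary facts}

Let $R$ be $\mathbb Z$ or $\mathbb Q$, and let $\Gamma$ be a set. We write
$R^{(\Gamma)}$ for the additive group of functions $g\colon\Gamma\to R$ whose
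support $\supp g=\{\gamma\in\Gamma\colon g(\gamma)\neq 0\}$ is finite, and
$e_\gamma$ for the indicator function of $\{\gamma\}$.

\begin{lemma}\label{support}
Let $G=R^{(\Gamma)}$ and let $M\colon\ell_\infty(G,X)\to X$ be a linear map of
norm at most $\lambda$ that is invariant under translation by each $e_\gamma$.
Then, for every finite $B\subseteq\Gamma$ and every $f\in\ell_\infty(G,X)$,
\begin{equation}\label{eq:support}
 \|Mf\|\leqslant\lambda\sup\{\|f(g)\|\colon g\in G,\ B\subseteq\supp g\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $h\in\ell_\infty(G,X)$ vanishes outside
$N_\gamma=\{g\colon g(\gamma)=0\}$. The translate $h(\,\cdot+ke_\gamma)$ vanishes
outside $\{g\colon g(\gamma)=-k\}$, and these sets are disjoint for distinct $k$.
Hence
\[
 n\|Mh\|=\Big\|M\Big(\sum_{k=1}^n h(\,\cdot+ke_\gamma)\Big)\Big\|
 \leqslant\lambda\|h\|\qquad(n\geqslant 1),
\]
so $Mh=0$. Thus redefining a function to be zero on $N_\gamma$ does not change
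its image under $M$. Do this to $f$ for each $\gamma\in B$ in turn. The norm of
the resulting function is the supremum in \eqref{eq:support}.
\end{proof}

By an \emph{algebraic projection} we mean a linear map $Q\colon X^{**}\to X$,
bounded or not, such that $Qx=x$ for all $x\in X$.

\begin{lemma}\label{projection}
For every non-empty finite set $A\subseteq X^{**}$ and every $\varepsilon>0$
there is an algebraic projection $Q$ with $\|Qa\|<\|a\|+\varepsilon$ for all
$a\in A$.
\end{lemma}

\begin{proof}
As $Q$ runs through the algebraic projections, the tuples $(Qa)_{a\in A}$ form a
non-empty convex subset of $X^A$. Suppose that it misses the open convex set
\[
 U=\{(x_a)\in X^A\colon \|x_a\|<\|a\|+\varepsilon\text{ for all }a\in A\}.
\]
The Hahn--Banach separation theorem then gives $\varphi_a\in X^*$ ($a\in A$), not
all zero, such that every algebraic projection $Q$ satisfies
\begin{equation}\label{eq:separation}
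 \re\sum_{a\in A}\langle Qa,\varphi_a\rangle
 \geqslant\sup_{(x_a)\in U}\re\sum_{a\in A}\langle x_a,\varphi_a\rangle
 =\sum_{a\in A}(\|a\|+\varepsilon)\|\varphi_a\|.
\end{equation}

Define $T\colon X^{**}\to\mathbb K^A$ by $Tz=(\langle z,\varphi_a\rangle)_{a\in A}$.
If a functional $(c_a)$ on $\mathbb K^A$ annihilates $T(X)$, then
$\sum_a c_a\varphi_a=0$, so it annihilates $T(X^{**})$ too. Hence
$T(X)=T(X^{**})$, that is, $X^{**}=X+\ker T$. Therefore $X$ has an algebraic
complement in $X^{**}$ that lies in $\ker T$, and the projection $Q$ onto $X$
along it satisfies $TQ=T$. For this $Q$, the left-hand side of
\eqref{eq:separation} equals $\re\sum_a\langle a,\varphi_a\rangle$, which is at
most $\sum_a\|a\|\|\varphi_a\|$. This is impossible, since some $\varphi_a$ is
non-zero.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem A]
It remains to deduce (i) from (iii) and from (iv). We may assume that
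$X\neq\{0\}$. Then $X^{**}$ is uncountable, so its dimension over $\mathbb Q$ is
$|X^{**}|$. Thus the groups in (iii) and (iv) are isomorphic to $G=R^{(X^{**})}$
with $R=\mathbb Z$ and $R=\mathbb Q$, respectively. In either case, let $M$ be an
$X$-valued invariant $\lambda$-mean on $G$.

For each non-zero $g\in G$, use Lemma~\ref{projection} to choose an algebraic
projection $Q_g$ such that
\begin{equation}\label{eq:Qg}
 \|Q_gz\|\leqslant\|z\|+\frac{1}{|\supp g|}\qquad(z\in\supp g).
\end{equation}
For $z\in X^{**}$ put
\[
 Pz=Mf^z,\qquad\text{where}\qquad
 f^z(g)=\begin{cases}Q_gz&\text{if }z\in\supp g,\\ 0&\text{otherwise.}\end{cases}
\]
This defines a map $P\colon X^{**}\to X$, as $f^z$ is bounded by $\|z\|+1$. We
now apply \eqref{eq:support} three times.

\smallskip
\emph{$P$ is linear.} Let $y,z\in X^{**}$ and $c\in\mathbb K$. The function
$f^{cy+z}-cf^y-f^z$ vanishes at every $g$ whose support contains
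$B=\{y,z,cy+z\}$. Hence $P(cy+z)=cPy+Pz$.

\smallskip
\emph{$P$ is the identity on $X$.} Let $x\in X$. The function $g\mapsto f^x(g)-x$
vanishes at every $g$ whose support contains $B=\{x\}$. Hence $Px=x$.

\smallskip
\emph{$P$ has norm at most $\lambda$.} Let $z\in X^{**}$, and let $B$ be any
$n$-element subset of $X^{**}$ containing $z$. By \eqref{eq:Qg},
$\|f^z(g)\|\leqslant\|z\|+1/n$ whenever $B\subseteq\supp g$. Hence
$\|Pz\|\leqslant\lambda(\|z\|+1/n)$, and we let $n\to\infty$.
\end{proof}

\subsection{Semigroups of smaller rank}\label{sec:rank}
The same argument yields the extension due to {\L}ukasik \cite{lukasik}. Let $S$
be a commutative cancellative semigroup with group of differences $S-S$. Its
\emph{torsion-free rank} is the dimension of the rational vector space
$V=(S-S)\otimes\mathbb Q$. Suppose that this rank is at least $\dens X^{**}$, the
least cardinality of a dense subset of $X^{**}$, and that $S$ carries an
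$X$-valued invariant $\lambda$-mean $M_0$. We show that (i) holds, again assuming
$X\neq\{0\}$.

Let $\mathbb F$ be $\mathbb Q$ in the real case and $\mathbb Q+i\mathbb Q$ in the
complex case. Take a dense $\mathbb F$-linear subspace $D$ of $X^{**}$ such that
$|D|=\dens X^{**}$ and $D\cap X$ is dense in $X$. The image of $S$ in $V$ spans
$V$, so it contains a basis. Sending $|D|$ of the basis vectors to the vectors
$e_d$ ($d\in D$) and the others to $0$, we obtain an additive map
$\pi\colon S\to\mathbb Q^{(D)}$ whose range contains every $e_d$. Consequently,
the operator $Mf=M_0(f\circ\pi)$ on $\ell_\infty(\mathbb Q^{(D)},X)$ satisfies
the hypotheses of Lemma~\ref{support}, and it sends constant functions to their
values. The proof above, with $G=\mathbb Q^{(D)}$, now gives an
$\mathbb F$-linear map $P\colon D\to X$ that is the identity on $D\cap X$ and
satisfies $\|Pz\|\leqslant\lambda\|z\|$. Its continuous extension to $X^{**}$ is
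a $\mathbb K$-linear projection onto $X$ of norm at most $\lambda$.

\end{document}
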